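\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\fG}{\mathfrak G}
\newcommand{\bH}{\mathbf H}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\hr}{\hat\rho}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\title{Cohomology of Brill-Noether varieties with many marked points}
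\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the variety of linear series on a curve with ramification imposed at any number of points, assuming only that it has the expected dimension. We express its algebraic Euler characteristic in terms of set-valued tableaux, in every characteristic and without cancellation when $d\le g+r$. This extends a theorem of Chan and Pflueger for two general points. In characteristic zero we give a formula for each cohomology group of the structure sheaf, in terms of standard set-valued tableaux and intersections of Schubert varieties in a Grassmannian. The formula is purely combinatorial when $d\le g+r$ or there are at most two points.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, connected, projective curve of genus $g$ over an algebraically closed field $k$, with $n\ge1$ distinct marked points $p_1,\dots,p_n$. Fix integers $r,d\ge0$ and nondecreasing sequences $\alpha^i=(\alpha^i_0,\dots,\alpha^i_r)$ of nonnegative integers, one for each point. We also regard $\alpha^i$ as a partition by reading it backwards. Put
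$$s=r+1,\qquad a=g-d+r,\qquad |\ba|=\textstyle\sum_i|\alpha^i|,\qquad \rho=g-sa-|\ba|.$$

\begin{defn}
Let $G=G^{r,\ba}_d(X,p_1,\dots,p_n)$ be the scheme of linear series of rank $r$ and degree $d$ on $X$ whose ramification at each $p_i$ is at least $\alpha^i$. We call $G$ \emph{dimensionally proper} if it is empty or has pure dimension $\rho$.
\end{defn}

In characteristic $0$, the scheme $G$ is dimensionally proper for a general pointed curve, whatever the value of $n$ \cite[Theorem 4.5]{EH}. For such a curve and $n\le2$, Chan and Pflueger \cite{CP} proved that $\chi(G)=\chi(G,\cO_G)$ is $(-1)^{g-|\sigma|}$ times the number of standard set-valued tableaux with $g$ labels on a certain skew shape $\sigma$. We remove the restriction on $n$, and we pass from $\chi(G)$ to the individual groups $H^j(G,\cO_G)$. The tableau terminology in the next definition is recalled in \S\ref{ss:svt}.

\begin{defn}\label{def:comb}
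Let $\tau$ and $\nu$ be partitions with at most $s$ parts.
\begin{enumerate}
\item $f^\tau_g$ is the number of standard set-valued tableaux on $\tau$ with labels $1,\dots,g$.
\item $c_\nu$ is the number of Littlewood-Richardson set-valued tableaux of shape $\alpha^1*\cdots*\alpha^n$ and content $\nu$.
\item $\nu^+$ is the partition with parts $\max(0,\nu_j+a)$, for $1\le j\le s$.
\item $\hr=g-\min\{|\nu^+| : c_\nu\ne0,\ |\nu|=|\ba|\}$.
\end{enumerate}
\end{defn}

We have $\hr\le\rho$, with equality when $d\le g+r$. For $n=2$ we have $\hr=g-|\sigma|$ (Remark~\ref{rem:two}).

\begin{thm}\label{thm:euler}
In any characteristic, if $G$ is dimensionally proper then
$$\chi(G)=\sum_\nu(-1)^{|\nu|-|\ba|+g-|\nu^+|}\,c_\nu\, f_g^{\nu^+}.$$
If $d\le g+r$, all the signs equal $(-1)^\rho$. Thus $(-1)^\rho\chi(G)$ counts the pairs consisting of a Littlewood-Richardson set-valued tableau on $\alpha^1*\cdots*\alpha^n$ with entries at most $r+1$, of content $\nu$ say, and a standard set-valued tableau on $\nu^+$ with $g$ labels.
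\end{thm}

The cohomology groups require one more ingredient, which lives on a Grassmannian.

\begin{defn}\label{def:m}
Assume $\operatorname{char}k=0$, and let $\tau$ have at most $s$ parts. Let $U$ be a vector space of large dimension with a complete flag $U_\bullet$, and put $U_j=0$ for $j\le0$. Let $Y\subseteq\Gr(s,U)$ be the intersection of general translates of the Schubert varieties with conditions $\alpha^1,\dots,\alpha^n$, so that $Y$ has codimension $|\ba|$. Set
$$Y_\tau=\{S\in Y:\ \dim(S\cap U_{\tau_{s+1-j}-a+j})\ge j\text{ for }1\le j\le s\},$$
and let $I_\tau\subseteq\cO_{Y_\tau}$ be the ideal sheaf of $\bigcup_{\tau'\subsetneq\tau}Y_{\tau'}$, using reduced structures. Define
$$m_\tau^j=h^j(Y_\tau,I_\tau).$$
\end{defn}

Apart from $\tau$ and $j$, these numbers depend only on $r$, $a$ and $\ba$; independence of the choices follows from Proposition~\ref{prop:genus0}. Our main theorem is the following.

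\begin{thm}\label{thm:main}
Suppose that $\operatorname{char}k=0$ and $G$ is dimensionally proper. For every $j\ge0$,
$$h^j(G,\cO_G)=\varepsilon_j+\sum_\tau f^\tau_g\; m_\tau^{\,j-g+|\tau|},
\qquad\text{where}\quad
\varepsilon_j=\begin{cases}\binom gj& j<\hr,\\[2pt] \binom{g-1}{j-1}& j=\hr>0,\\[2pt] 0&\text{otherwise.}\end{cases}$$
The sum over $\tau$ vanishes unless $\hr\le j\le\rho$. The pullback $H^j(\Pic^dX,\cO)\to H^j(G,\cO_G)$ is bijective for $j<\hr$ and injective for $j=\hr$.
\end{thm}

In particular, the numbers $h^j(G,\cO_G)$ are the same for all pointed curves on which $G$ is dimensionally proper, even if $G$ is reducible or nonreduced.

\begin{cor}\label{cor:main}
In Theorem~\ref{thm:main}, suppose that $\hr\ge0$, and that either $\rho=\hr$ or $n\le2$. Then
$$h^j(G,\cO_G)=\begin{cases}\binom gj& j<\hr,\\[2pt] \varepsilon_{\hr}+(-1)^{\hr}\chi(G)& j=\hr,\\[2pt] 0& j>\hr.\end{cases}$$
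For $d\le g+r$ and any number of points, this gives $h^\rho(G,\cO_G)=\varepsilon_\rho+\sum_\nu c_\nu f_g^{\nu^+}$.
\end{cor}

The extra hypothesis in the corollary cannot be dropped. In every positive genus there is an example with cohomology above degree $\hr$, in which $\chi(G)$ has sign opposite to the sign $(-1)^{\hr}$ of the two-pointed theorem (Example~\ref{ex:sign}). When $n\ge3$ and $\rho>\hr$, Theorem~\ref{thm:main} reduces the cohomology to the numbers $m^j_\tau$, but we do not give a tableau rule for these numbers individually.

Besides \cite{CP}, the closest earlier work is that of Anderson, Chen and Tarasca \cite{ACT}. They found a determinantal formula for $\chi(G)$ whenever $n\le2$ and $G$ has the expected dimension, and they obtained the set-valued count for $n=1$. They later computed motivic classes for one marked point \cite{ACT2}. Bud and Haburcak \cite{BH} give a recursion for the Euler characteristics of one-pointed loci on covers of $\mathbb P^1$. For $g=0$ and $\rho=1$, with many points, the connection with $K$-theory was developed by Levinson and Gillespie--Levinson \cite{Le,GL}. The last assertion of Theorem~\ref{thm:main} is a coherent, pointed analogue of the topological theorems of Fulton--Lazarsfeld and Debarre \cite{FL,De}.

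Our proof uses no degeneration. We realize $G\to\Pic^dX$ as a pullback of a single map $\pi\colon Z\to A$, where $A$ is a space of matrices and $Z$ has rational singularities. Theorem~\ref{thm:euler} then follows quickly from Buch's formulas \cite{Bu}. For Theorem~\ref{thm:main}, we apply Koll\'ar's decomposition theorem to $\pi$ and prove three things about the sheaves $R^i\pi_*\omega_Z$. First, with one exception, their syzygies pull back to bundles without higher cohomology; this combines the Kempf--Lascoux method with a Fourier--Mukai computation. Second, they have no higher Tor with $\Pic^dX$; here we adapt a splitting argument of Koll\'ar and Kov\'acs \cite{KK}, whose theorem already gives the independence of $h^j(G,\cO_G)$ from the marked points when $g=0$. Third, their $K$-classes have coefficients $\pm m^j_\tau$; this follows the pattern of Brion's positivity theorem \cite{Br}.

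\section{Preliminaries}

\subsection{Notation}

The scheme $G$ is defined inside $G^r_d(X)$ by the determinantal conditions
$$\operatorname{rank}\bigl(V\to H^0(L|_{(\alpha^i_j+j)p_i})\bigr)\le j\qquad(1\le i\le n,\ 0\le j\le r)$$
on a linear series $(L,V)$. For a complex $K$ on a smooth variety, $K^\vee$ is its derived dual. We identify the representation ring of $\GL_b$ with the ring of symmetric Laurent polynomials in the weights $t_1,\dots,t_b$ of $k^b$, and we put $x_j=1-t_j$. A symmetric polynomial in $x_1,\dots,x_b$ can then be evaluated on a vector bundle of rank $b$, giving a class in $K$-theory.

\subsection{Set-valued tableaux}\label{ss:svt}

We follow \cite{Bu}. A \emph{set-valued tableau} $T$ places a finite nonempty set of positive integers in each box of a skew diagram, so that every choice of one entry per box is semistandard. Its \emph{content} lists the numbers of $1$'s, $2$'s, and so on, and $|T|$ is the total number of entries. It is \emph{standard with $g$ labels} if its content is $(1^g)$. Its \emph{word} is read column by column from left to right, going up each column and listing each box in increasing order. We call $T$ \emph{Littlewood-Richardson} if the content of every final segment of its word is a partition. The skew shape $\alpha^1*\cdots*\alpha^n$ is formed by placing the diagrams corner to corner, with no common row or column.

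The Grothendieck polynomial of a shape $\lambda$ is the symmetric function $\fG_\lambda=\sum_T(-1)^{|T|-|\lambda|}x^T$, where $x^T$ records the content of $T$. By definition,
\begin{equation}\label{eq:coef}
[x_1\cdots x_g]\,\fG_\tau=(-1)^{g-|\tau|}f^\tau_g.
\end{equation}
Buch's rule \cite[Theorems 5.4 and 6.9]{Bu} gives, in $s$ variables,
\begin{equation}\label{eq:LR}
\fG_{\alpha^1}\cdots\fG_{\alpha^n}=\sum_\nu(-1)^{|\nu|-|\ba|}c_\nu\,\fG_\nu.
\end{equation}
For a partition $\lambda$, the lowest term of $\fG_\lambda$ is the Schur function $s_\lambda$, and $\fG_\lambda$ has degree at most $\lambda_1$ in each variable. Hence the $\fG_\lambda$ with at most $b$ parts form a basis of the symmetric polynomials in $b$ variables.

\subsection{Schubert varieties}

Let $F=k[z]/(z^J)$ with $J$ large. For a ramification sequence $\alpha$, let $\Omega_\alpha\subseteq\Hom(k^s,F)$ be the scheme of maps whose reduction modulo $z^{\alpha_j+j}$ has rank at most $j$, for $0\le j\le r$. For a partition $\lambda$ with at most $b$ parts, let
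$$\Gamma^b_\lambda=\{S\in\Gr(b,U):\dim(S\cap U_{\lambda_{b+1-j}+j})\ge j\text{ for }1\le j\le b\}.$$
This Schubert variety has \emph{dimension} $|\lambda|$. Let $\xi_\lambda\subseteq\cO_{\Gamma^b_\lambda}$ be the ideal sheaf of $\bigcup_{\lambda'\subsetneq\lambda}\Gamma^b_{\lambda'}$.

\begin{fact}\label{fact:schubert}\mbox{}
\begin{enumerate}
\item $\Omega_\alpha$ is integral and Cohen-Macaulay of codimension $|\alpha|$, with rational singularities in characteristic $0$. Its $\GL_s$-equivariant $K$-class is $\fG_\alpha(x_1,\dots,x_s)$.
\item On $\Gr(b,U)$, with tautological subbundle $S$, the structure sheaf of the Schubert variety with condition $\lambda$ has class $\fG_\lambda(S)$, and $\chi(\xi_\tau\cdot\fG_\lambda(S))=\delta_{\tau\lambda}$.
\item If $q$ is a projection between partial flag varieties of $U$ and $D$ is a reduced union of Schubert varieties for one flag, then $Rq_*\cO_D=\cO_{q(D)}$.
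\item There are a projective resolution $\beta\colon T\to\Gamma^b_\tau$ and a simple normal crossing divisor $D\subset T$, which is the support of an effective ample divisor, such that $R\beta_*\cO_T(-D)=\xi_\tau$.
\end{enumerate}
\end{fact}

See \cite{Fu,KM} for (1), \cite[\S8]{Bu} for (2), and \cite[Chapters 2 and 3]{BK} and \cite{Br} for (3) and (4). In (4), $(T,D)$ is the Bott--Samelson variety of the minimal coset representative, with its boundary. The assertion passes from the complete flag variety to the Grassmannian by (3).

\subsection{Direct images of canonical sheaves}

\begin{fact}[Koll\'ar]\label{fact:kollar}
Let $\pi\colon Z\to W$ be a projective surjection of integral quasi-projective complex varieties, where $Z$ has rational singularities. Put $e=\dim Z-\dim W$.
\begin{enumerate}
\item The sheaves $R^i\pi_*\omega_Z$ are torsion-free and vanish for $i>e$, and $R\pi_*\omega_Z\cong\bigoplus_iR^i\pi_*\omega_Z[-i]$.
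\item Let $W^\circ\subseteq W$ be a smooth dense open set over which a resolution of $Z$ is smooth, and let $\mathbb V$ be the variation of Hodge structure on $H^{e+i}$ of its fibers. Let $\mu\colon W'\to W$ be a resolution, an isomorphism over $W^\circ$, in which $W^\circ$ has normal crossing complement. Then $R^i\pi_*\omega_Z\cong\mu_*(\omega_{W'}\otimes\mathcal F)$, where $\mathcal F$ is the upper canonical extension of the Hodge bundle $F^e\mathbb V$.
\end{enumerate}
\end{fact}

These are \cite[Theorem 2.1]{K1} and \cite[Theorems 2.6, 3.1, 3.4]{K2}, applied to a resolution of a compactification. We also use the following case of \cite[Theorem 10.19]{K3}.

\begin{fact}\label{fact:van}
Let $\pi\colon Z\to T$ be a morphism of smooth complex projective varieties. Let $L$ be a line bundle numerically equivalent to $\pi^*Q+\Delta$, where $Q$ is an ample $\mathbb Q$-divisor and $\Delta$ has simple normal crossing support and coefficients in $[0,1)$. Then $H^p(T,R^i\pi_*(\omega_Z\otimes L))=0$ for all $p>0$ and all $i$.
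\end{fact}

\section{The universal family and the Euler characteristic}

In this section the characteristic is arbitrary.

\subsection{Reduction to large degree}

Adding a base point of order $m$ at $p_1$ replaces $(d,\alpha^1)$ by $(d+m,\alpha^1+(m^s))$, and changes neither the scheme $G$ nor $\rho$. In $s$ variables we have $\fG_{\lambda+(m^s)}=(x_1\cdots x_s)^m\fG_\lambda$. So each $\nu$ in \eqref{eq:LR} is replaced by $\nu+(m^s)$, with the same coefficient and the same $\nu^+$. In Definition~\ref{def:m}, the new first condition forces $S$ into a general subspace $U'\subset U$ of codimension $m$, on which the induced flag is $U'_j=U_{j+m}\cap U'$. So the varieties $Y_\tau$ do not change either. We may therefore assume, in all the proofs, that $\alpha^1\ne0$ and
$$\ell:=-a=d-g-r>2g.$$
Put $N=s+\ell=d+1-g$ and $v=s\ell-|\ba|=\rho-g$.

\subsection{The universal family}

Let $A=\Hom(k^N,F)^n$, and let
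$$Z=\{(S,\ph_1,\dots,\ph_n)\in\Gr(s,N)\times A:\ \ph_i|_S\in\Omega_{\alpha^i}\text{ for all }i\},$$
with projection $\pi\colon Z\to A$. Over $\Gr(s,N)$, the scheme $Z$ is a Zariski locally trivial bundle whose fiber is the product of $\Omega=\prod_i\Omega_{\alpha^i}$ with an affine space. Thus $Z$ is integral and Cohen-Macaulay of dimension $\dim A+v$, and has rational singularities in characteristic $0$. The map $\pi$ is equivariant for $\bH=\GL_N\times B^n$, where $B\subset\GL(F)$ preserves the flag of subspaces $z^jF$.

A \emph{test family} on a smooth variety $T$ consists of a bundle $E$ of rank $N$, bundles $F_1,\dots,F_n$ of rank $J$ with complete flags, and maps $\ph_i\colon E\to F_i$. This is the same as a morphism $\ph\colon T\to[A/\bH]$. So an equivariant complex $K$ on $A$ has a pullback $L\ph^*K$, and a representation $V$ of $\bH$ gives a bundle $V_T$. Let $Z_T\subseteq\Gr(s,E)$ be the pullback of $Z$. We call the family \emph{proper} if $Z_T$ is empty or has pure dimension $\dim T+v$.

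\begin{lemma}\label{lem:bc}
For a proper test family, $R\pi_*\cO_{Z_T}=L\ph^*R\pi_*\cO_Z$.
\end{lemma}

\begin{proof}
Locally $\ph$ lifts to a map $T\to A$, and $Z_T$ is cut out of the Cohen-Macaulay scheme $T\times Z$ by the $\dim A$ equations of its graph. By the dimension hypothesis they form a regular sequence. Push forward their Koszul complex.
\end{proof}

For a bounded complex $K$ of equivariant coherent sheaves on $A$, let $K_0$ be its derived fiber at the origin. The groups $H^j(K_0)$ are representations of $\bH$. We grade them by the scalars in $\GL_N$, so that the coordinates on $A$ have degree $1$. Let $[K]$ be the $\GL_N$-character of $\sum_j(-1)^jH^j(K_0)$.

\begin{lemma}\label{lem:filt}
For any test family, $L\ph^*K$ has a finite increasing filtration, indexed by integers $m$, whose $m$th quotient has cohomology sheaves $(H^j(K_0)_m)_T$.
\end{lemma}

\begin{proof}
View $\ph$ as a section of the vector bundle $A_T$. Resolve this section by its Koszul complex and push forward to $T$. This represents $L\ph^*K$ by $(K\otimes\bigwedge^\bullet A^\vee)_T$ with differential $\delta_0-\delta_\ph$. Here $\delta_0$ is the differential that computes $K_0$, and it preserves the total degree. The map $\delta_\ph$ is contraction with $\ph$, and it lowers the total degree by one. The terms of total degree at most $m$ therefore form a subcomplex. Its $m$th quotient computes $(K_0)_m$, so it is zero for $m\ll0$ and acyclic for $m\gg0$.
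\end{proof}

Restriction of maps to $S$ is a surjection of vector bundles $\Gr(s,N)\times A\to\Hom(S,F)^n$, and $Z$ is the preimage of the bundle with fiber $\Omega$. It follows that
\begin{equation}\label{eq:fiber}
(R\pi_*\cO_Z)_0=R\Gamma(\Gr(s,N),\mathcal K),
\end{equation}
where $\mathcal H^{-p}(\mathcal K)$ is the bundle associated with $S$ and the $\GL_s$-representation $\Tor_p(\cO_\Omega,k)$. The Tor is taken over the coordinate ring of $\Hom(k^s,F)^n$.

\begin{lemma}\label{lem:class}
We have $[R\pi_*\cO_Z]=\sum_\nu(-1)^{|\nu|-|\ba|}c_\nu\,\fG_{\nu^+}(x_1,\dots,x_N)$.
\end{lemma}

\begin{proof}
By \eqref{eq:fiber}, Fact~\ref{fact:schubert}(1) and \eqref{eq:LR}, it suffices to recall why the equivariant Euler characteristic of $\fG_\nu(S)$ on $\Gr(s,N)$ is $\fG_{\nu^+}$. An identity of characters may be checked on the tautological bundles of $\Gr(N,U)$ for all large $U$. Take the Schubert variety with condition $\nu$ in $\Gr(s,U)$. Its preimage in $\Fl(s,N;U)$ is a Schubert variety, whose image in $\Gr(N,U)$ is the Schubert variety with condition $(\max(0,\nu_j-\ell))_j=\nu^+$. Now apply Fact~\ref{fact:schubert}(2) and (3).
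\end{proof}

\subsection{The Picard family}

Let $P=\Pic^dX$, and let $\cL$ be a Poincar\'e bundle on $X\times P$ that is trivial on $\{p_1\}\times P$. Let $E$ and $F_i$ be the direct images on $P$ of $\cL$ and $\cL|_{Jp_i\times P}$. Since $d\ge2g-1$, the evaluation maps define a test family with $Z_P=G$. It is proper exactly when $G$ is dimensionally proper. The successive quotients of the flag on $F_i$ are isomorphic to $\cL|_{\{p_i\}\times P}$, and so lie in $\Pic^0(P)$.

\begin{lemma}\label{lem:rr}
If $[K]$ is a polynomial in $x_1,\dots,x_N$, then $\chi(P,L\ph^*K)$ is the coefficient of $x_1\cdots x_g$ in $[K]$.
\end{lemma}

\begin{proof}
The Todd class of $P$ is $1$, and characters of $B^n$ give numerically trivial line bundles. By Lemma~\ref{lem:filt} and Riemann--Roch, the Euler characteristic is $\int_P\operatorname{ch}([K](E))$. The integrand is a universal polynomial in the components of $\operatorname{ch}(E)$. Numerically, $\operatorname{ch}(E)=N-\theta$ and $\int_P\theta^g=g!$; see \cite[Example 14.4.5]{FuIT}.

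Now work in $\mathbb Q[x_1,\dots,x_g]/(x_1^2,\dots,x_g^2)$, with $x_j=0$ for $j>g$ and $\theta'=\sum x_j$. Here $t_j=1-x_j=e^{-x_j}$. Thus the Chern roots $-x_j$ give the Chern character $N-\theta'$, and $(\theta')^g=g!\,x_1\cdots x_g$. The same universal polynomial therefore computes the stated coefficient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Combine Lemmas~\ref{lem:bc}, \ref{lem:class} and \ref{lem:rr} with \eqref{eq:coef}. If the original data satisfy $d\le g+r$, then for those data $|\nu^+|=|\nu|+sa$, so every sign is $(-1)^\rho$.
\end{proof}

\section{The canonical sheaf of the universal family}

From now on $\operatorname{char}k=0$. By the Lefschetz principle we may take $k=\mathbb C$. Let $W=\pi(Z)$, let $w$ be its codimension in $A$, and let $e=\dim Z-\dim W=v+w$. Let $\omega=\omega_Z\otimes\pi^*\omega_A^{-1}$, and put
$$\cM_i=R^i\pi_*\omega.$$
These equivariant sheaves vanish unless $0\le i\le e$. Grothendieck duality gives
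\begin{equation}\label{eq:dual}
R\pi_*\omega\,[v]=(R\pi_*\cO_Z)^\vee.
\end{equation}

\begin{lemma}\label{lem:e}
We have $w=g-\hr$ and $e=\rho-\hr<s\ell$.
\end{lemma}

\begin{proof}
Work in $\GL_N$-equivariant Chow groups, and let $h=c_1(S^\vee)$. The class $\pi_*(h^j[Z])$ vanishes for $j<e$. For $j=e$ it is a positive multiple of $[W]$, which is nonzero because the cone $W$ has positive degree.

On the other hand, $[Z]=\sum_{|\nu|=|\ba|}c_\nu s_\nu(S^\vee)$. The pushforward of $s_\lambda(S^\vee)$ is the Schur class $s_{\lambda-(\ell^s)}$ if $\lambda\supseteq(\ell^s)$, and is zero otherwise. By the Pieri rule, and since no terms cancel, $e$ is the least number of boxes that must be added to one of these $\nu$ to make it contain $(\ell^s)$. For a given $\nu$ this number is $s\ell-|\nu|+|\nu^+|=v+|\nu^+|$. It is less than $s\ell$ because $\nu\neq\emptyset$.
\end{proof}

\subsection{Syzygies}

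Call a finite-dimensional representation of $\bH$ \emph{long} if its restriction to $\GL_N$ is a sum of Schur modules $\mathbb S_\lambda(k^N)$, where the $\lambda$ are partitions with $|\lambda|>\ell$. Subquotients of long representations are long.

\begin{lemma}\label{lem:syz}\mbox{}
\begin{enumerate}
\item Let $C$ be the cone of $\cO_A\to R\pi_*\cO_Z$. Then $H^j(C_0)$ is long for all $j$, and is zero for $j<-w$.
\item Each $\Tor_p^{\cO_A}(\cM_i,k)$ is dual to a long representation, except that $\Tor_w^{\cO_A}(\cM_e,k)$ has in addition one trivial summand of dimension one.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinate ring of $\Hom(k^s,F)^n$ is a polynomial representation of $\GL_s$. By the Koszul complex, so is each $\Tor_p(\cO_\Omega,k)$, and the only part of degree zero is $\Tor_0=k$. Thus in \eqref{eq:fiber} we have $\mathcal H^0(\mathcal K)=\cO$, and the other cohomology sheaves are sums of bundles $\mathbb S_\lambda(S)$ with $\lambda\ne\emptyset$.

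Bott's theorem computes the cohomology of $\mathbb S_\lambda(S)$ by sorting the sequence
$$(N-1,\dots,s,\ \lambda_1+s-1,\dots,\lambda_s).$$
If $0<\lambda_1\le\ell$, an entry is repeated and all cohomology vanishes. In any case the entries are nonnegative, so the cohomology is a polynomial representation of degree $|\lambda|$. Consequently
\begin{equation}\label{eq:long}
H^*((R\pi_*\cO_Z)_0)=k\cdot1\ \oplus\ (\text{a long representation}),
\end{equation}
where $1\in H^0$ comes from $\cO_A$. By \eqref{eq:dual}, the $j$th group in \eqref{eq:long} is dual to $H^{v-j}((R\pi_*\omega)_0)$, which vanishes for $v-j>e$. This proves (1).

The canonical truncations of $R\pi_*\omega$ induce an $\bH$-stable filtration of $H^q((R\pi_*\omega)_0)$. Its quotients are the full groups $\Tor_{i-q}(\cM_i,k)$, because the spectral sequence degenerates by Fact~\ref{fact:kollar}(1). The splitting need not be equivariant for this. In view of \eqref{eq:long}, it remains to show that the trivial line, which occurs for $q=v$, belongs to the quotient with $i=e$.

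Let $\operatorname{tr}\colon R\pi_*\omega\to\cO_A[-v]$ be dual to $\cO_A\to R\pi_*\cO_Z$. At the origin it is nonzero on the trivial line. Choose a resolution $\mu\colon W'\to W$ and a resolution of $Z$ mapping to $W'$. Since $Z$ has rational singularities, $\cO_A\to R\pi_*\cO_Z$ factors through $R\mu_*\cO_{W'}$. By Grauert--Riemenschneider vanishing, the dual of $R\mu_*\cO_{W'}$ is a sheaf placed in degree $w$. So $\operatorname{tr}$ factors through a sheaf placed in degree $w+v=e$, and it vanishes on the truncation of $R\pi_*\omega$ to degrees less than $e$. This proves (2).
\end{proof}

\subsection{Tor-independence}

The next lemma allows us to ignore the singularities of $G$. The splitting of the Gysin map in its proof is modeled on \cite{KK}.

\begin{lemma}\label{lem:tor}
For a proper test family, $L\ph^*\cM_i$ is a sheaf, in degree $0$.
\end{lemma}

\begin{proof}
We may assume that $0\le i\le e$ and, working locally, that $\ph$ is a map $T\to A$. Let $Z'\subseteq Z$ be cut out by $i$ general Pl\"ucker hyperplanes. Since $i<s\ell$, it is a bundle over a smooth connected linear section of $\Gr(s,N)$. So it is integral with rational singularities, and it maps onto $W$ with general fiber of dimension $e-i$. Its pullback $Z'_T$ is empty or has dimension $\dim T+v-i$.

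The sheaf $\omega_{Z'}$ is maximal Cohen-Macaulay. The argument of Lemma~\ref{lem:bc} therefore shows that $L\ph^*R\pi_*\omega_{Z'}$ is the derived direct image of a sheaf on $Z'_T$, and so has no cohomology in negative degrees. By Fact~\ref{fact:kollar}(1), the same holds for $L\ph^*\pi_*\omega_{Z'}$. It suffices to prove that $\cM_i\cong R^i\pi_*\omega_Z$ is a direct summand of $\pi_*\omega_{Z'}$.

Fix a resolution of $Z$ before choosing the hyperplanes. By Bertini it restricts to resolutions of the successive linear sections. Let $\Phi_0\supset\dots\supset\Phi_i$ be their fibers over a general point of $W$. The Pl\"ucker class is nef and big on every component of each $\Phi_l$. By Kawamata--Viehweg vanishing, the connecting maps
$$H^b(\Phi_{l+1},\omega_{\Phi_{l+1}})\to H^{b+1}(\Phi_l,\omega_{\Phi_l})$$
of the adjunction sequences are surjective for $b\ge0$. Hence $H^0(\Phi_i,\omega_{\Phi_i})\to H^i(\Phi_0,\omega_{\Phi_0})$ is surjective.

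Up to a scalar, this is the map on $F^e$ induced by the Gysin morphism
$$\mathbb V'=H^{e-i}(\Phi_i)(-i)\longrightarrow\mathbb V=H^{e+i}(\Phi_0)$$
of polarizable variations of Hodge structure on a dense open subset of $W$. By semisimplicity, its image $\mathbb I$ is a direct summand of both $\mathbb V'$ and $\mathbb V$, and we have shown that $F^e\mathbb I=F^e\mathbb V$. The construction in Fact~\ref{fact:kollar}(2) respects direct sums. It produces $\pi_*\omega_{Z'}$ from $F^e\mathbb V'$, and $R^i\pi_*\omega_Z$ from $F^e\mathbb I$. This gives the required summand.
\end{proof}

\subsection{The class of $\cM_i$}

\begin{prop}\label{prop:genus0}
For every integer $i$,
$$[\cM_i^\vee]=\sum_\tau(-1)^{|\tau|}\,m_\tau^{\,|\tau|+v-i}\,\fG_\tau(x_1,\dots,x_N),$$
where $\tau$ runs over partitions with at most $s$ parts. In particular, $m_\tau^{|\tau|+v-i}=0$ unless $0\le i\le e$.
\end{prop}

\begin{proof}
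By Lemma~\ref{lem:syz}(2), $[\cM_i^\vee]$ is a polynomial. Write it as $\sum\kappa_{i,\tau}\fG_\tau$, over partitions with at most $N$ parts. Fix such a $\tau$, take $\dim U$ large, and let $(T,D)$ resolve $\Gamma^N_\tau$ as in Fact~\ref{fact:schubert}(4). Let $E\subseteq U\otimes\cO_T$ be the tautological bundle. A general element of $\Lambda=\Hom(U,F)^n$ defines a test family $\ph$ on $T$, with trivial bundles $F_1,\dots,F_n$. Lemma~\ref{lem:filt} and Fact~\ref{fact:schubert}(2) and (4) give $\kappa_{i,\tau}=\chi(T,L\ph^*\cM_i^\vee(-D))$. By Serre duality,
\begin{equation}\label{eq:kappa}
(-1)^{|\tau|}\kappa_{i,\tau}=\chi(T,L\ph^*\cM_i\otimes\omega_T(D)).
\end{equation}

\emph{Step 1: vanishing on $T$.} Choose a projective $\GL_N$-equivariant resolution $\widetilde Z\to Z$. The map $T\times\Lambda\to A_T$ is a surjection of vector bundles on $T$. So the pullback of $\widetilde Z$ to $T\times\Lambda$ is smooth over $T$, and the direct images of its relative canonical sheaf are the pullbacks of the $\cM_i$. Apply generic smoothness and generic flatness over $\Lambda$. For general $\ph$ we find that the test family is proper, that $\tilde\pi\colon\widetilde Z_T\to T$ has smooth source, that $\tilde\pi^*D$ is reduced with simple normal crossings, and that
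$$L\ph^*\cM_i\otimes\omega_T=R^i\tilde\pi_*\omega_{\widetilde Z_T}.$$
Let $Q$ be a small positive rational multiple of an effective ample divisor with support $D$. Fact~\ref{fact:van}, with $\Delta=\tilde\pi^*(D-Q)$, shows that the sheaves $L\ph^*\cM_i\otimes\omega_T(D)$ have no higher cohomology. Thus \eqref{eq:kappa} equals $h^i(T,L\ph^*R\pi_*\omega\otimes\omega_T(D))$. By \eqref{eq:dual}, Serre duality and Lemma~\ref{lem:bc},
\begin{equation}\label{eq:kappa2}
(-1)^{|\tau|}\kappa_{i,\tau}=h^{|\tau|+v-i}\bigl(Z_T,\pi^*\cO_T(-D)\bigr).
\end{equation}

\emph{Step 2: projection to $\Gr(s,U)$.} Let $q\colon\Gr(s,E)\to\Gr(s,U)$ be the natural map. The conditions $\ph_i|_S\in\Omega_{\alpha^i}$ define general translates of Schubert varieties in $\Gr(s,U)$, so $Z_T=q^{-1}(Y)$. As $Y$ is Cohen-Macaulay and $Z_T$ has the expected codimension, $\cO_{Z_T}=Lq^*\cO_Y$. Hence
$$R\Gamma(Z_T,\pi^*\cO_T(-D))=R\Gamma\bigl(\Gr(s,U),\ \cO_Y\otimes^LRq_*\cO(-D)\bigr).$$

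Factor $q$ through $\Fl(s,N;U)$. By flat base change, the derived direct image of $\cO(-D)$ there is the pullback of $\xi_\tau$. The preimage of $\Gamma^N_\lambda$ in $\Fl(s,N;U)$ is a Schubert variety with image $\Gamma^s_{\bar\lambda}$, where $\bar\lambda=(\lambda_1+\ell,\dots,\lambda_s+\ell)$. By Fact~\ref{fact:schubert}(3), $Rq_*\cO(-D)$ is the ideal sheaf of
$$\textstyle\bigcup_{\tau'\subsetneq\tau}\Gamma^s_{\bar\tau'}\ \subseteq\ \Gamma^s_{\bar\tau}.$$
If $\tau$ has more than $s$ parts, removing a box from its last row does not change $\bar\tau$. Then this ideal sheaf is zero, and $\kappa_{i,\tau}=0$. Otherwise, note that $Y$ is Tor-independent of both displayed schemes \cite{MS}, and meets both in reduced schemes by Kleiman's theorem. The derived tensor product is then $I_\tau$, and \eqref{eq:kappa2} equals $m_\tau^{|\tau|+v-i}$.
\end{proof}

\section{Cohomology on the Picard variety}

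We return to the test family $\ph$ on $P=\Pic^dX$.

\subsection{A vanishing lemma}

\begin{lemma}\label{lem:van}
If $V$ is long, then $H^j(P,V_P)=0$ for $j<g$. Equivalently, $H^j(P,V_P^\vee)=0$ for $j>0$.
\end{lemma}

\begin{proof}
Each composition factor of $V$ is a Schur module tensored with a character of $B^n$. Schur modules are summands of tensor powers, so it suffices to treat $E^{\otimes m}\otimes\eta$ with $m>2g$ and $\eta\in\Pic^0(P)$. By the K\"unneth formula, this bundle is the derived direct image of the line bundle
$$\mathcal N=\cL_1\otimes\dots\otimes\cL_m\otimes\eta$$
on $X^m\times P$, where $\cL_j$ is the pullback of $\cL$ using the $j$th factor.

Up to a line bundle from $X^m$, the bundle $\mathcal N$ is pulled back from the Poincar\'e bundle on $\Pic^0(P)\times P$ by a map $u\colon X^m\to\Pic^0(P)$. By autoduality of the Jacobian, $u$ is the Abel--Jacobi map, up to an isomorphism of the target. It is flat, being the composite of the finite flat map $X^m\to\operatorname{Sym}^mX$ with a projective bundle. The derived direct image of the Poincar\'e bundle on $\Pic^0(P)$ is concentrated in degree $g$ \cite[\S13]{Mu}. By flat base change, so is the derived direct image of $\mathcal N$ on $X^m$. Thus $\mathcal N$ has no cohomology below degree $g$. The second form of the statement is Serre duality.
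\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:bc}, the cone of $\cO_P\to R\pi_*\cO_G$ is $L\ph^*C$. By Lemmas~\ref{lem:filt} and \ref{lem:syz}(1), it is an iterated extension of bundles $V_P$, with $V$ long, placed in degrees at least $-w$. By Lemma~\ref{lem:van} it has no hypercohomology below degree $g-w=\hr$. This proves the assertion about pullback from $P$.

If $i=\rho-j$, then $|\tau|+v-i=j-g+|\tau|$. So Proposition~\ref{prop:genus0} and Lemma~\ref{lem:e} show that the sum over $\tau$ vanishes unless $\hr\le j\le\rho$. This completes the proof for $j<\hr$.

By Lemma~\ref{lem:tor}, each $\mathcal F_i=L\ph^*\cM_i$ is a sheaf. We compute its higher cohomology from Lemmas~\ref{lem:filt} and \ref{lem:syz}(2). If $i\ne e$, then $\mathcal F_i$ is an iterated extension of bundles $V_P^\vee$, with $V$ long, placed in degrees at most $0$. If $i=e$, the part of the filtration with $m<0$ is a complex of the same kind, and the quotient of $\mathcal F_e$ by it is $\cO_P[w]$. Lemma~\ref{lem:van} gives, for $p>0$,
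\begin{equation}\label{eq:higher}
H^p(P,\mathcal F_i)=0\quad(i\ne e),\qquad H^p(P,\mathcal F_e)\cong H^{p+w}(P,\cO_P).
\end{equation}

By \eqref{eq:dual} and Serre duality on $P$, there is a spectral sequence
$$E_2^{p,i}=H^p(P,\mathcal F_i)\ \Longrightarrow\ H^{p+i}(P,L\ph^*R\pi_*\omega)=H^{\rho-p-i}(G,\cO_G)^\vee.$$
By \eqref{eq:higher} it is supported in the column $p=0$ and the top row $i=e$, so it degenerates. For $j\ge\hr$ and $i=\rho-j\le e$, we obtain
$$h^j(G,\cO_G)=h^0(P,\mathcal F_i).$$

Serre duality, Lemma~\ref{lem:rr}, Proposition~\ref{prop:genus0} and \eqref{eq:coef} give
$$\chi(P,\mathcal F_i)=(-1)^g\chi(P,L\ph^*\cM_i^\vee)=\sum_\tau f^\tau_g\,m_\tau^{\,j-g+|\tau|}.$$
If $j>\hr$, then $i<e$ and $h^0(\mathcal F_i)=\chi(\mathcal F_i)$. If $j=\hr$, then $i=e$ and \eqref{eq:higher} gives
$$h^0(\mathcal F_e)-\chi(\mathcal F_e)=\sum_{p=1}^{\hr}(-1)^{p-1}\binom g{\hr-p}=\varepsilon_{\hr}.$$
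This proves the formula in all degrees.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Since $\sum_j(-1)^j\varepsilon_j=0$, it suffices to prove the vanishing for $j>\hr$. This is clear if $\rho=\hr$. If $n\le2$, we may take $n=2$ by adding a point with no condition, and we must show that $\cM_i=0$ for $i<e$.

Fix $(\ph_1,\ph_2)\in A$, and let $K^l_b\subseteq k^N$ be the kernel of $\ph_l$ modulo $z^b$. Every subspace $S$ has a basis adapted to both filtrations $K^1_\bullet$ and $K^2_\bullet$. So $S$ lies in the fiber of $\pi$ if and only if, for some permutation $u$ of $\{0,\dots,r\}$, it has an ordered basis lying in the vector space
$$\prod_{j=0}^r\bigl(K^1_{\alpha^1_j+j}\cap K^2_{\alpha^2_{u(j)}+u(j)}\bigr).$$
Every irreducible component of every fiber of $\pi$ is therefore unirational. Hence the general fiber $\Phi$ of a resolution of $Z$ over $W$ has unirational components, and $H^i(\Phi,\omega_\Phi)=0$ for $i<e$. Thus $\cM_i$ has rank zero on $W$. It is torsion-free by Fact~\ref{fact:kollar}(1), so it vanishes.
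\end{proof}

\subsection{Examples}

Here we use the original data, without the reduction to large degree.

\begin{remark}\label{rem:two}
Let $n=2$. Among the $\nu$ with $c_\nu\ne0$ and $|\nu|=|\ba|$, the smallest in dominance order is the rearrangement of $(\alpha^1_y+\alpha^2_{r-y})_y$ \cite{PRV}. By convexity, $|\nu^+|$ is monotone in this order. So
$$g-\hr=\sum_y\max(0,\alpha^1_y+\alpha^2_{r-y}+a)=|\sigma|,$$
where $\sigma$ is the skew shape of \cite{CP}. Corollary~\ref{cor:main} therefore identifies the number of tableaux in the Chan--Pflueger theorem with $h^{\hr}(G,\cO_G)-\varepsilon_{\hr}$.
\end{remark}

\begin{example}
Take $r=1$, $d=g+1$, and three points with $\alpha^i=(0,1)$, so that $\rho=g-3$. In two variables, $\fG_1^3=\fG_3+2\fG_{21}-2\fG_{31}-\fG_{22}+\fG_{32}$. Hence
$$(-1)^{g-3}\chi(G)=f^3_g+2f^{21}_g+2f^{31}_g+f^{22}_g+f^{32}_g.$$
For $g=3$ this gives a scheme of length $5$, and for $g=4$ a connected curve of arithmetic genus $28$. For $g=5$ it gives a surface with $\chi=6+44+34+10+5=99$ and $(h^0,h^1,h^2)=(1,5,103)$.
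\end{example}

\begin{example}\label{ex:sign}
Take $g\ge1$, $r=1$, $d=g+4$, and five points with $\alpha^i=(0,1)$. Then $\rho=g+1$, and $\nu=(3,2)$ shows that $\hr=g$. Expanding $\fG_1^5$ in two variables gives
$$\sum_\nu(-1)^{|\nu|-5}c_\nu\fG_{\nu^+}=2\fG_1-\fG_2-\fG_{11}+\fG_{21}=1-\prod_j(1-x_j)^2.$$
By Theorem~\ref{thm:euler} and \eqref{eq:coef}, $\chi(G)=(-1)^{g+1}2^g$, whose sign is opposite to $(-1)^{\hr}$. Theorem~\ref{thm:main} then forces $h^{g+1}(G,\cO_G)\ge2^g$.
\end{example}

\end{document}
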